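\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\sym}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Pos}{\widetilde{\operatorname{Pos}}}
\newcommand{\Sos}{\widetilde{\operatorname{Sos}}}
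\newcommand{\Glob}{\widetilde{\operatorname{Glob}}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{{\rm op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Exact volume asymptotics for cross-positive maps]{Exact volume asymptotics for cross-positive\\[1mm] and completely cross-positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cross-positive maps on real $n\times n$ matrices correspond to biquadratic forms that are nonnegative on pairs of orthogonal vectors, and completely cross-positive maps to sums of squares on this variety. Klep, \v Sivic and Zalar compared natural $D$-dimensional sections of the two cones and bounded the ratio $p_n$ of their volumes by $(364/\sqrt n)^D$.

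Here the volume radius of each section is determined up to a factor $1+o(1)$. It follows that $p_n=((\gamma+o(1))/\sqrt n)^D$ for an explicit constant $\gamma\approx5.62$. The constant for nonnegative forms is given by the ground state energy of a spherical spin glass. The constant for sums of squares comes from an equilibrium problem for the logarithmic energy, which is solved explicitly. The same asymptotics are obtained for positive and completely positive maps on real symmetric matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M_n(\RR)$ denote the real $n\times n$ matrices, $\sym_n$ the symmetric ones and $I_n$ the identity. A linear map $\Phi:M_n(\RR)\to M_n(\RR)$ commuting with transposition is \textbf{cross-positive} if
\[
U,V\succeq0,\quad \Tr(UV)=0\qquad\Rightarrow\qquad\Tr(\Phi(U)V)\geq0,
\]
and \textbf{completely cross-positive} if $I_k\otimes\Phi$ has this property for every $k$. These are the generators of positive, resp.\ completely positive, one-parameter semigroups. The two classes were shown to be different in \cite{KOST}.

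Klep, \v Sivic and Zalar \cite{KSZ} measured the difference by means of the biquadratic form $y^T\Phi(xx^T)y$. Put
\[
\Omega=S^{n-1}\times S^{n-1},\qquad T=\{(x,y)\in\Omega\colon x^Ty=0\},
\]
with their uniform probability measures $\omega$ and $\sigma$. Let $\cQ$ be the space of forms of bidegree $(2,2)$ modulo the ideal $(x^Ty)$. By \cite[\S2]{KSZ}, restriction embeds $\cQ$ into $L^2(T,\sigma)$, and $\Phi$ is cross-positive exactly when its form is nonnegative on $T$. Moreover, $\Phi|_{\sym_n}$ has a completely cross-positive extension exactly when its form is a sum of squares of bilinear forms in $\cQ$. The forms of mean zero make up a Euclidean space $\cM\subseteq L^2(T,\sigma)$ of dimension
\[
D=\binom{n+1}2^2-n^2-1,
\]
and the two cones are represented by their sections
\begin{align*}
\Pos&=\{f\in\cM\colon 1+f\geq0\text{ on }T\},\\
\Sos&=\{f\in\cM\colon 1+f\text{ is a sum of squares in }\cQ\}.
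\end{align*}
Here $1$ is the class of $(x^Tx)(y^Ty)$. As in \cite{KSZ}, the \textbf{probability} that a cross-positive map is completely cross-positive means the ratio $p_n=\Vol\Sos/\Vol\Pos$.

The \textbf{volume radius} of a convex set $K$ in a $k$-dimensional Euclidean space with unit ball $B$ is $\vrad K=(\Vol K/\Vol B)^{1/k}$. With rounded constants, the main estimates of \cite[\S4]{KSZ} read
\begin{equation}\label{eq:old}
\vrad\Pos\geq\frac{0.16}{\sqrt n},\qquad\vrad\Sos\leq\frac{59}n,\qquad p_n\leq\Big(\frac{364}{\sqrt n}\Big)^D.
\end{equation}
They follow the method of Blekherman and Barvinok \cite{Ble06,BB05}, which was applied to forms on products of spheres in \cite{KMSZ19,Erg}. For positive, decomposable and completely positive maps on complex matrices, Szarek, Werner and \.Zyczkowski \cite{SWZ08}, building on \cite{AS06}, found the orders of magnitude of all three volume radii. For nonnegative forms and for sums of squares these methods lose at least a constant factor. In this paper we replace each inequality in \eqref{eq:old} by an asymptotic equality.

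\subsection{Main results and readers' guide}
Two constants appear. Let $E_0\approx1.794$ be the unique solution $E>\sqrt3$ of
\[
\frac{E^2}6+\frac23\int_{\sqrt3}^E\sqrt{z^2-3}\dd z=\frac{\log3}2 .
\]
This is the ground state energy of the spherical $4$-spin glass. Next, for $\vartheta\in(0,\pi)$ put
\begin{equation}\label{eq:par}
u=\sin\vartheta-\vartheta\cos\vartheta,\quad v=\vartheta-\sin\vartheta\cos\vartheta,\quad
r=\frac{8u}v,\quad s=\frac{ru}\pi,\quad c=s+r\cos\vartheta .
\end{equation}
We show in Section \ref{ssec:comp} that the equation
\begin{equation}\label{eq:theta}
c-\frac{r\sin^3\vartheta}{3v}=1
\end{equation}
has exactly one solution. Numerically it is $\vartheta\approx1.165$. At this solution set
\[
\kappa=\frac{r^2}{8\sqrt s}\,e^{(1-c)/4}\approx2.214 .
\]
We write $a_n\sim b_n$ if $a_n/b_n\to1$ as $n\to\infty$.

\begin{theorem}\label{thm:pos}
$\displaystyle\vrad\Pos\sim\frac1{E_0\sqrt{2n}}$.
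\end{theorem}

\begin{theorem}\label{thm:sos}
$\displaystyle\vrad\Sos\sim\frac\kappa n$.
\end{theorem}

\begin{corollary}\label{cor:main}
The probability that a cross-positive map $M_n(\RR)\to M_n(\RR)$ is completely cross-positive is
\[
p_n=\Big(\frac{\gamma+o(1)}{\sqrt n}\Big)^D,\qquad\gamma=\sqrt2\,E_0\,\kappa\approx5.62 .
\]
\end{corollary}

Thus the power of $n$ in the last bound of \eqref{eq:old} is optimal, and $\gamma$ is the best possible asymptotic constant. We do not obtain a rate for the $o(1)$ term.

Section \ref{sec:prelim} collects tools from convexity and passes from forms to Gram matrices. Theorem \ref{thm:pos} is proved in Section \ref{sec:pos}. Its lower bound follows quickly from the known maximum of a Gaussian biquadratic form \cite{McK24,BS25}. The work lies in the upper bound, where we show that a Gaussian form is close to a multiple of an average of evaluations at its own near-maximizers.

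Theorem \ref{thm:sos} is proved in Section \ref{sec:sos}. The sums of squares are a projection of the positive semidefinite cone onto a subspace of about half the dimension, and this projection destroys the orthogonal symmetry. Nevertheless, a freeness property of the partial transpose reduces its volume to a one-matrix problem. Section \ref{sec:positive} gives the consequences for positive maps.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large and $C$ denotes an absolute constant that may change from line to line. The orthogonal projection onto a subspace $U$ is $P_U$, and $B$ is the unit ball of the ambient Euclidean space.

\subsection{Volume radii}
For a $k$-dimensional Euclidean space $U$, let $g_U$ be the centered Gaussian vector in $U$ with covariance $k^{-1}\mathrm{Id}$. Then $\EE|g_U|\to1$ as $k\to\infty$. The \textbf{width} of a convex body $K\subseteq U$ is $\wid K=\EE\max_{z\in K}\langle g_U,z\rangle$. If $0$ is an interior point of $K$, then $\|\cdot\|_K$ denotes the gauge of $K$. We use the following classical facts; see \cite[Chapters 4 and 6]{AS17}.
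\begin{enumerate}[\rm(F1)]
\item (Urysohn) $\vrad K\leq\wid K/\EE|g_U|$.
\item (Polar coordinates and Jensen) $\vrad K\geq\EE|g_U|/\EE\|g_U\|_K$.
\item (Sudakov) $K$ is covered by at most $\exp(Ck(\wid K)^2/R^2)$ balls of radius $R$ with centers in $K$.
\item (Dual Sudakov) If $K=-K$, then $B$ is covered by at most $\exp(Ck(\EE\|g_U\|_K)^2/R^2)$ translates of $RK$.
\item The expectation of a convex function of a centered Gaussian vector is nondecreasing in the covariance.
\end{enumerate}

\begin{lemma}\label{lem:codim}
Let $U_n$ be Euclidean spaces of dimension of order $n^4$, and $U_n'\subseteq U_n$ subspaces of codimension $O(n^2)$. Suppose the convex set $K_n\subseteq U_n$ contains a ball of radius $n^{-C}$ and lies in a ball of radius $n^C$. Then $\vrad(P_{U_n'}K_n)\sim\vrad K_n$.
\end{lemma}

\begin{proof}
Write $P'=P_{U_n'}$ and let $z$ be the center of the small ball. Each fiber of $P'|_{K_n}$ lies in a ball of radius $n^C$. Each fiber over $P'((1-\frac1n)K_n+\frac1nz)$ contains a ball of radius $n^{-C-1}$. By Fubini's theorem, $\log\Vol K_n-\log\Vol P'K_n=O(n^3)$. The same holds for the unit ball. Since $\log\vrad P'K_n=O(\log n)$, the change of dimension in the exponent is also negligible.
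\end{proof}

\begin{lemma}\label{lem:trunc}
Let a compact group act orthogonally on a $k$-dimensional space $U$, preserving a convex body $K$ and a subspace $U'$. Suppose all fixed points in $K$ have norm at most $R_0$. Then for every $R>0$,
\[
\Vol P_{U'}K\leq\exp\big(Ck(\wid K)^2/R^2\big)\,\Vol P_{U'}\big(K\cap(R+R_0)B\big).
\]
\end{lemma}

\begin{proof}
The function $z\mapsto\big(\Vol P_{U'}(K\cap(z+RB))\big)^{1/\dim U'}$ on $K$ is invariant, and it is concave by the Brunn--Minkowski inequality. So it does not decrease when $z$ is replaced by the barycenter of its orbit, which is a fixed point. Apply this to the centers in (F3).
\end{proof}

\subsection{Biquadratic forms and Gram matrices}
Put $N=n^2$ and identify $M_N(\RR)$ with $M_n(\RR)\otimes M_n(\RR)$. We use the normalized trace $\tau=\frac1N\Tr$, the inner product $\langle X,Y\rangle=\tau(X^TY)$ and its norm $|X|$. The norm of $L^2(T,\sigma)$ is written $\|f\|$.

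The \textbf{partial transpose} $\Gamma(a\otimes b)=a\otimes b^T$ is an orthogonal involution that preserves $\sym_N$. Its fixed space in $\sym_N$ is
\[
\cE=\sym_n\otimes\sym_n,\qquad d:=\dim\cE=\binom{n+1}2^2\sim D\sim\frac12\dim\sym_N,
\]
and $P=\frac12(1+\Gamma)$ projects $\sym_N$ onto $\cE$. A matrix $X\in\sym_N$ is a \textbf{Gram matrix} of the form
\[
f_X(x,y)=(x\otimes y)^TX(x\otimes y).
\]
We have $f_X=f_{PX}$, and the sums of squares of bilinear forms are the $f_X$ with $X\succeq0$.

Let $\cH\subseteq\cE$ be the tensor square of the space of traceless symmetric matrices. Viewing elements of $\cE$ as tensors with four indices, let $\cF\subseteq\cH$ consist of those for which the contraction of any two indices vanishes. Then $\cF$ has codimension $O(n^2)$ in $\cE$. Define
\[
\iota:\cE\to\cQ,\qquad\iota A=\tfrac n2f_A|_T .
\]

\begin{lemma}\label{lem:iota}
The space $\iota\cF$ is orthogonal to $\iota(\cE\ominus\cF)$, and so lies in $\cM$. Uniformly in $A\in\cF$,
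\[
\|\iota A\|=(1+O(1/n))|A|,\qquad\big\|\tfrac n2f_A(x,x)\big\|\leq C|A| .
\]
\end{lemma}

\begin{proof}
The measure $\sigma$ is the law of two columns of a Haar orthogonal matrix. For $A,A'\in\cE$ the Weingarten formula \cite{CS06} therefore gives
\[
\int_Tf_Af_{A'}\dd\sigma=\sum_{\pi,\pi'}\mathrm{Wg}(\pi,\pi')\,\pi(A\otimes A'),\qquad
\mathrm{Wg}(\pi,\pi')=n^{-4}\big(\delta_{\pi\pi'}+O(1/n)\big).
\]
Here $\pi$ runs over the pairings of the eight indices, and $\pi(A\otimes A')$ is the corresponding contraction. The pairing $\pi'$ runs over those that never match an $x$-index with a $y$-index.

Let $A\in\cF$. Then only pairings $\pi$ matching every index of $A$ with an index of $A'$ contribute. These also give zero if $A'\in\cE\ominus\cF$, because such an $A'$ is a sum of tensors with a Kronecker delta as a factor. This proves the orthogonality, and $I_N\in\cE\ominus\cF$ gives $\iota\cF\subseteq\cM$. For $A'=A$ all contractions are at most $\Tr A^2=n^2|A|^2$ in absolute value. Exactly four contributing terms have $\pi=\pi'$, and for them the contraction equals $\Tr A^2$. This gives the first estimate. The second follows in the same way, with all $\pi'$ allowed.
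\end{proof}

\begin{lemma}\label{lem:balls}
In $\cM$ we have $C^{-1}n^{-4}B\subseteq\Sos\subseteq\Pos\subseteq2\sqrt D\,B$.
\end{lemma}

\begin{proof}
Let $(\phi_j)$ be an orthonormal basis of $\cM$. Since $O(n)$ acts transitively on $T$, we have $\sum_j\phi_j^2\equiv D$. Hence $\|f\|_\infty\leq\sqrt D\|f\|$ on $\cM$. If $f\in\Pos$, then $\int|f|\dd\sigma\leq2$, so $\|f\|^2\leq2\|f\|_\infty\leq2\sqrt D\|f\|$.

Division by $x^Ty$ shows that each $f\in\cM$ has a unique representative with no monomial divisible by $x_1y_1$. Given a monomial, choose five indices that include $1$ and the indices of the monomial, and set all other variables to zero. The result is a representative of the same kind for $n=5$, bounded by $\|f\|_\infty$ on the corresponding set $T$. By equivalence of norms in that fixed space, the coefficient of the monomial is at most $C\|f\|_\infty$ in absolute value. So $f$ has a Gram matrix $A$ with $\|A\|_\op\leq Cn^4\|f\|$. Finally, $1+f=f_{I_N+A}$ is a sum of squares if $\|A\|_\op\leq1$.
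\end{proof}

\subsection{The maximum of a Gaussian form}
Let $G_\cE$ be the standard Gaussian vector of $\cE$ for the unnormalized inner product $\Tr(XY)$. The process $f_{G_\cE}$ on $\Omega$ has covariance $(x^Tx')^2(y^Ty')^2$. It is the pure $(2,2)$ bipartite spherical spin glass with parts of equal size. The upper bound in the next result is due to McKenna \cite{McK24}, and the lower bound to Bates and Sohn.

\begin{theorem}[{\cite[Corollary 2.7]{BS25}}]\label{thm:gs}
$\EE\max_\Omega f_{G_\cE}\sim m$, where $m:=E_0\sqrt{2n}$.
\end{theorem}

For $t=(x,y)\in\Omega$ put
\[
e_t=\tfrac n{n-1}\big(xx^T-\tfrac1nI_n\big)\otimes\big(yy^T-\tfrac1nI_n\big)\in\cH,
\]
so that $\Tr e_t^2=1$. With $G=P_\cH G_\cE$, define $H(t)=\Tr(Ge_t)=\frac n{n-1}f_G(t)$. The covariance of $H$ is
\[
\xi(t,t')=\Tr(e_te_{t'})=\frac{n(x^Tx')^2-1}{n-1}\cdot\frac{n(y^Ty')^2-1}{n-1}.
\]
The difference $f_{G_\cE}-f_G$ is the trace pairing of $G_\cE$ with $\frac1n(xx^T\otimes I_n+I_n\otimes yy^T)-\frac1{n^2}I_N$. Each of the first two terms yields $n^{-1/2}$ times the quadratic form of a standard Gaussian element of $\sym_n$. So the expected supremum norm of the difference is $O(1)$, and
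\begin{equation}\label{eq:maxH}
\EE\max_\Omega H\sim m .
\end{equation}

\section{Volume asymptotics for nonnegative forms}\label{sec:pos}

\subsection{Estimates}
For $t=(x,y)\in\Omega$ with $y\neq\pm x$, let $\hat t=(x,\hat y)\in T$ be its Gram--Schmidt orthonormalization. This map sends $\omega$ to $\sigma$. Define $\Pi:L^2(\Omega)\to\cM$ by
\[
\langle f,\Pi\varrho\rangle=\int_\Omega f(\hat t)\varrho(t)\dd\omega(t)\qquad\text{for all }f\in\cM .
\]
If $\varrho$ is a probability density, then $\langle f,\Pi\varrho\rangle\geq-1$ for $f\in\Pos$. The upper bound comes from a good choice of $\varrho$, which is made in Section \ref{ssec:density}.

\begin{proposition}\label{prop:density}
There are numbers $b\sim m$ and a probability density $\bar\varrho_G$ on $\Omega$, depending on $G$, such that
\[
\EE\|\Pi\bar\varrho_G-b\,\Pi H\|\leq C\log^4n .
\]
\end{proposition}

We prove the lower bound for a smaller set. Let $\Glob$ be the set of $f\in\cM$ such that $1+f$ has a representative that is nonnegative on all of $\RR^n\times\RR^n$. It is convex, and $\Sos\subseteq\Glob\subseteq\Pos$.

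\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $L=\{A\in\cF\colon\frac n2f_A\geq-1\text{ on }\Omega\}$. The vector $g_\cF$ has the law of $n(\dim\cF)^{-1/2}P_\cF G_\cE$. By (F5) and Theorem \ref{thm:gs},
\[
\EE\|g_\cF\|_L\leq\frac{n^2}{2\sqrt{\dim\cF}}\,\EE\max_\Omega f_{G_\cE}\sim m .
\]
Since $\iota L\subseteq P_{\iota\cF}\Glob$, Lemmas \ref{lem:codim}, \ref{lem:iota}, \ref{lem:balls} and (F2) give
\begin{equation}\label{eq:lower}
\vrad\Pos\geq\vrad\Glob\geq\frac{1-o(1)}m .
\end{equation}
We turn to the upper bound.

\medskip\noindent\textbf{Claim.} Uniformly in $R>0$,
$\ \wid(\Pos\cap RB)\leq\dfrac{1+o(1)+CR\log^4n}m$.

\medskip\noindent\textit{Proof of Claim.}
Put $K=\Pos\cap RB$. For $f\in K$ we have
\[
-b\langle f,\Pi H\rangle\leq1+R\|\Pi\bar\varrho_G-b\Pi H\| .
\]
As $\Pi H$ is a centered Gaussian vector, Proposition \ref{prop:density} yields
\begin{equation}\label{eq:wH}
\EE\max_{f\in K}\langle f,\Pi H\rangle\leq(1+CR\log^4n)/b .
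\end{equation}

It remains to compare $\Pi H$ with $g_\cM$. Put $\Lambda A=\Pi(\frac n2f_A)$. Under $\omega$ we have $y=\zeta x+\sqrt{1-\zeta^2}\,\hat y$, where $\zeta$ is symmetric, independent of $\hat t$, and of variance $1/n$. So the conditional expectation of $f_A(t)$ given $\hat t$ is $(1-\frac1n)f_A(\hat t)+\frac1nf_A(x,x)$. By Lemma \ref{lem:iota},
\[
\|\Lambda A\|\geq(1-C/n)|A|\qquad\text{for }A\in\cF .
\]
Now $\Pi H=\frac2{n-1}\Lambda G$, and $G$ has covariance $n^{-2}\mathrm{Id}$ on $(\cH,\langle\cdot,\cdot\rangle)$. Hence the covariance of $\Pi H$ dominates $(1-o(1))D^{-1}P_{\Lambda\cF}$. Since $\Lambda\cF$ has codimension $O(n^2)$ in $\cM$, we also have $\EE\|g_\cM-P_{\Lambda\cF}g_\cM\|\leq C/n$. By (F5),
\[
\wid K\leq(1+o(1))\,\EE\max_{f\in K}\langle f,\Pi H\rangle+CR/n,
\]
and \eqref{eq:wH} proves the Claim.\hfill$\Box$

\medskip
Put $R_j=n^{3-j/4}$ and $K_j=\Pos\cap R_jB$ for $0\leq j\leq13$. Then $K_0=\Pos$ by Lemma \ref{lem:balls}. For $j\leq12$ we have $R_j\geq1$, so the Claim gives $\wid K_j/R_{j+1}\leq Cn^{-1/4}\log^4n\to0$. The only fixed point of $O(n)$ in $\cM$ is $0$. Thus Lemma \ref{lem:trunc}, with $U'=U=\cM$, gives $\vrad K_j\sim\vrad K_{j+1}$. Finally $R_{13}=n^{-1/4}$, so the Claim and (F1) give $\vrad K_{13}\leq(1+o(1))/m$.
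\end{proof}

\subsection{A smoothed Gibbs density}\label{ssec:density}
We take a Gibbs density at low temperature and smooth it with the Ornstein--Uhlenbeck semigroup. This semigroup and the associated chaos expansion are standard in the study of superconcentration \cite{Cha14}. The additional observation is that averaging over $O(n)\times O(n)$ makes the nonlinear terms of low order negligible.

\begin{proof}[Proof of Proposition \ref{prop:density}]
In this proof $\cH$ carries the unnormalized inner product, so $G$ is standard Gaussian. Put
\[
\lambda=\sqrt n\log^2n,\qquad\varrho_G(t)=\frac{e^{\lambda H(t)}}{\int e^{\lambda H}\dd\omega},\qquad
F(G)=\Pi\varrho_G=\int_\Omega\Theta\,\varrho_G\dd\omega .
\]
Here $\Theta(t)=\sum_j\phi_j(\hat t)\phi_j$ for an orthonormal basis $(\phi_j)$ of $\cM$, so that
\begin{equation}\label{eq:Theta}
\|\Theta(t)\|^2=D,\qquad\iint\langle\Theta(t),\Theta(t')\rangle^2\dd\omega(t)\dd\omega(t')=D .
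\end{equation}
Let $F=\sum_{k\geq0}F_k$ be the expansion of $F$ in Hermite polynomials of $G$, grouped by degree. All derivatives of $F$ are bounded, and $\EE\|F_k\|^2=\|\EE\nabla^kF\|^2/k!$.

\medskip\noindent\textbf{Claim 1.} $F_0=0$ and $F_1=a\,\Pi H$, where $a\sim m$.

\medskip\noindent\textit{Proof of Claim 1.}
By invariance under $O(n)\times O(n)$ we have $\EE\varrho_G(t)=1$, and $\Pi1=0$. The vector $\EE[\varrho_G(t)G]\in\cH$ is fixed by the stabilizer of $t$. It therefore equals $ae_t$, with $a$ independent of $t$. Thus the linear part of $\varrho_G(t)$ is $aH(t)$, and $a=\EE\int H\varrho_G\dd\omega\leq\EE\max H$.

Since $\int\varrho_G\log\varrho_G\dd\omega\geq0$, we have $a\geq\lambda^{-1}\EE\log\int e^{\lambda H}\dd\omega$. The Lipschitz constant of $H$ is at most $C(\Tr G^2)^{1/2}$, which has mean at most $Cn^2$. A ball of radius $n^{-2}$ in $\Omega$ has measure at least $n^{-Cn}$. Integrating over such a ball around a maximizer gives
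\[
a\geq\EE\max H-C-Cn\log n/\lambda .
\]
Now use \eqref{eq:maxH}.\hfill$\Box$

\medskip\noindent\textbf{Claim 2.} For $k\geq1$, $\ \EE\|F_k\|^2\leq n^2\big(256\,k^3n^{-1}\log^4n\big)^k$.

\medskip\noindent\textit{Proof of Claim 2.}
Given $G$, let $t_0,t_1,\dots$ be independent samples from $\varrho_G$. Since $\nabla\varrho_G(t)=\lambda\varrho_G(t)\big(e_t-\int e_{t'}\varrho_G(t')\dd\omega(t')\big)$, induction on $k$ gives
\[
\nabla^kF=\lambda^k\,\EE\Big[\Theta(t_0)\otimes\bigotimes_{j=1}^k\big(e_{t_0}+\dots+e_{t_{j-1}}-je_{t_j}\big)\,\Big|\,G\Big].
\]
When the product is expanded, the absolute values of the coefficients sum to $2^kk!$. The unconditional law of $(t_0,\dots,t_k)$ is invariant under $O(n)\times O(n)$. With $g,g'$ independent Haar elements of this group, it follows that
\[
\|\EE\nabla^kF\|\leq(2\lambda)^kk!\sup_{z_0,\dots,z_k\in\Omega}\big\|\EE_g\,\Theta(gz_0)\otimes e_{gz_1}\otimes\dots\otimes e_{gz_k}\big\| .
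\]
Each pair $(gz_j,g'z_j)$ is uniform on $\Omega^2$. By H\"older's inequality and \eqref{eq:Theta}, the square of the last norm is
\[
\EE_{g,g'}\,\langle\Theta(gz_0),\Theta(g'z_0)\rangle\prod_{j=1}^k\xi(gz_j,g'z_j)\leq\sqrt D\,\|\xi\|_{L^{2k}(\Omega^2)}^k .
\]
For uniform unit vectors, $\EE(n(x^Tx')^2)^{2k}\leq(4k-1)!!\leq(4k-1)^{2k}$. Hence $\|\xi\|_{L^{2k}}\leq(4k)^2/(n-1)^2\leq64k^2/n^2$. The Claim follows from $k!\leq k^k$ and $\sqrt D\leq n^2$.\hfill$\Box$

\medskip
Put $\eta=1-1/\log n$, let $G'$ be an independent copy of $G$, and define the probability density
\[
\bar\varrho_G=\EE_{G'}\,\varrho_{\eta G+\sqrt{1-\eta^2}\,G'} .
\]
By Mehler's formula, $\Pi\bar\varrho_G=\sum_k\eta^kF_k$. With $b=\eta a$ we get
\[
\EE\|\Pi\bar\varrho_G-b\Pi H\|^2=\sum_{k\geq2}\eta^{2k}\,\EE\|F_k\|^2 .
\]
By Claim 2, the term $k=2$ is $O(\log^8n)$, and the terms $3\leq k\leq\log^3n$ sum to $o(1)$. Since $\|F\|^2\leq D$, the remaining terms sum to at most $De^{-2\log^2n}=o(1)$.
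\end{proof}

\section{Volume asymptotics for sums of squares}\label{sec:sos}

\subsection{Estimates}
Let $\cD=\{X\in\sym_N\colon X\succeq0,\ \tau X\leq1\}$. We study the volume of $P\cD$ through integrals. For a convex function $V$ on $\RR$ and $A\in\cE$ put
\[
\Psi_V(A)=\inf\{\tau V(X)\colon X\in\sym_N,\ PX=A\},\qquad
Z_n(V)=\Big(\frac1{\Vol B}\int_\cE e^{-d\,\Psi_V(A)}\dd A\Big)^{1/d}.
\]
The potential that corresponds to $\cD$ is
\[
V^\circ(x)=x\quad\text{for }x\geq0,\qquad V^\circ(x)=+\infty\quad\text{for }x<0 .
\]
We approximate it from the class $\cV$ of smooth $V:\RR\to\RR$ for which $V''$ and $V'''$ are bounded and $\inf V''>0$.

For $s>0$, the \textbf{Moreau envelope} of $V$ is
\[
V_s(w)=\min_x\Big(V(x)+\frac{(w-x)^2}{2s}\Big).
\]
It is convex and satisfies $(V_s)_{s'}=V_{s+s'}$. Let $x_s(w)$ be the minimizer and put $y_s=V_s'$. Both functions are nondecreasing, and
\begin{equation}\label{eq:moreau}
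w=x_s(w)+sy_s(w),\qquad V_s=V\circ x_s+\tfrac s2y_s^2 .
\end{equation}
All measures on $\RR$ below are probability measures with finite second moment. Define
\begin{gather*}
\Sigma(\mu)=\iint\log|w-w'|\dd\mu(w)\dd\mu(w'),\qquad
\en(U)=\inf_\mu\Big(\int U\dd\mu-2\Sigma(\mu)\Big),\\
J(V)=\sup_{s>0}\big(\en(V_s)+\tfrac12\log s\big).
\end{gather*}
The next two propositions are proved in Sections \ref{ssec:smooth} and \ref{ssec:comp}.

\begin{proposition}\label{prop:smooth}
For every $V\in\cV$, $\ \lim_nZ_n(V)=\frac14e^{1-J(V)}$.
\end{proposition}

\begin{proposition}\label{prop:wall}
Equation \eqref{eq:theta} has a unique solution. With the corresponding values \eqref{eq:par},
\[
J(V^\circ)=\en(V^\circ_s)+\tfrac12\log s=\frac{7+c}4-2\log\frac r2+\frac12\log s .
\]
Moreover, there is a compactly supported measure $\nu^\circ$ on $[0,\infty)$ such that $J(U)\leq J(V^\circ)+\int(U-V^\circ)\dd\nu^\circ$ for all $U\in\cV$.
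\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sos}]
We split the proof into two claims.

\medskip\noindent\textbf{Claim 1.} $\vrad\Sos\sim\frac2n\vrad P\cD$.

\medskip\noindent\textit{Proof of Claim 1.}
For $M\in M_n(\RR)$, the integrals computed in \cite[\S4.3]{KSZ} give
\[
\int_T(x^TMy)^2\dd\sigma=\frac{(n+1)\Tr(M^TM)-\Tr(M^2)-(\Tr M)^2}{(n-1)n(n+2)} .
\]
This is at most $\Tr(M^TM)/(n^2-n)$. If $\Tr M=0$, which can be arranged without changing $x^TMy$ on $T$, it is at least $\Tr(M^TM)/(n^2+n)$. Hence the set $S$ of sums of squares in $\cQ$ of mean at most $1$ satisfies
\[
(1-\tfrac1n)\tfrac2n\,\iota P\cD\subseteq S\subseteq(1+\tfrac1n)\tfrac2n\,\iota P\cD .
\]
By Lemma \ref{lem:iota}, $P_{\iota\cF}\iota=\iota P_\cF$ and $P_{\iota\cF}1=0$. The latter implies $P_{\iota\cF}S=P_{\iota\cF}\Sos$. Also, $\frac12I_N+\frac1{2n}B\subseteq P\cD\subseteq nB$ in $\cE$. Lemmas \ref{lem:codim}, \ref{lem:iota} and \ref{lem:balls} now give
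\[
\vrad\Sos\sim\vrad P_{\iota\cF}S\sim\tfrac2n\vrad P_\cF\cD\sim\tfrac2n\vrad P\cD,
\]
as claimed.\hfill$\Box$

\medskip\noindent\textbf{Claim 2.} $\lim_n\vrad P\cD=\frac14e^{2-J(V^\circ)}$.

\medskip\noindent\textit{Proof of Claim 2.}
Write $x_\pm=\max(\pm x,0)$ and let $\eps>0$ be small. By mollification there is $V^\eps\in\cV$ with
\[
0\leq V^\eps(x)-\Big(x+\frac{x_-^2}{2\eps}+\frac\eps2x^2\Big)\leq\eps .
\]
Since $x_-\leq\eps+x_-^2/(4\eps)$,
\begin{equation}\label{eq:Veps}
V^\eps(x)+\eps\geq x_++\frac{x_-^2}{4\eps}\geq V^\circ_{2\eps}(x).
\end{equation}
With $s$ as in Proposition \ref{prop:wall}, this gives $V^\eps_{s-2\eps}\geq V^\circ_s-\eps$. Therefore
\[
\en(V_s^\circ)-\eps+\tfrac12\log(s-2\eps)\leq J(V^\eps)\leq J(V^\circ)+\int\big(\eps+\tfrac\eps2x^2\big)\dd\nu^\circ ,
\]
so $J(V^\eps)\to J(V^\circ)$ as $\eps\to0$. By Proposition \ref{prop:smooth}, it suffices to show that, for all $n$,
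\begin{equation}\label{eq:compare}
\big|\log\vrad P\cD-1-\log Z_n(V^\eps)\big|\leq C\eps^{1/8}.
\end{equation}

We have $\wid\cD\leq\EE\|g_{\sym_N}\|_\op\leq C$. The group $O(n)\times O(n)$ acts on $\sym_N$ by conjugation, preserves $\cD$ and $\cE$, and fixes only scalar matrices. Lemma \ref{lem:trunc} with $R=\eps^{-1/4}$ gives
\[
\vrad P\cD\leq e^{C\sqrt\eps}\,\vrad P\big(\cD\cap(R+1)B\big).
\]
On the last set $\Psi_{V^\eps}\leq1+C\sqrt\eps$. Hence $\vrad P\cD\leq e^{1+C\sqrt\eps}Z_n(V^\eps)$.

Conversely, put $\eta=\eps^{1/4}$ and suppose $\tau V^\eps(X)+\eps\leq t$. By \eqref{eq:Veps} we have $t\geq0$, $X_+\in t\cD$ and $|X_-|\leq2\sqrt{\eps t}\leq\eta(t+\sqrt\eps)$. Thus
\[
\{\Psi_{V^\eps}+\eps\leq t\}\subseteq(t+\sqrt\eps)\,P(\cD+\eta B).
\]
Integrating volumes against $d\,e^{-dt}\dd t$ over $t\geq0$ gives
\[
Z_n(V^\eps)\leq e^{\eps+\sqrt\eps}\,\frac{(d!)^{1/d}}d\,\vrad P(\cD+\eta B).
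\]
Let $B_\op$ be the operator norm ball of $\sym_N$, so $B_\op\subseteq2\cD-I_N$. By (F4), $\eta B$ is covered by $e^{C\eta d}$ translates of $\sqrt\eta B_\op$. Therefore
\[
\vrad P(\cD+\eta B)\leq e^{C\eta}(1+2\sqrt\eta)\vrad P\cD .
\]
Since $(d!)^{1/d}/d\to1/e$, we obtain \eqref{eq:compare} up to an additive term that tends to $0$ as $n\to\infty$, which is equally sufficient.\hfill$\Box$

\medskip
By Proposition \ref{prop:wall}, $\frac14e^{2-J(V^\circ)}=\kappa/2$. The theorem follows.
\end{proof}

\subsection{Freeness of the partial transpose}\label{ssec:free}
The behavior of random matrices under partial transposition was studied in \cite{Aub12,MP19}. We need a result in which $\Gamma$ acts on the space of matrices, and in which the matrices are themselves built using $\Gamma$. The combinatorics is that of mixtures of classical and free independence \cite{SW16,CC21}.

Let $G_1,G_2,\dots$ be independent copies of $g_\cE$. A \textbf{monomial} is a finite set of letters, each labeled by a positive integer, together with two linear orders on this set. If each letter $\ell$ is given a value $a_\ell\otimes b_\ell$ with $a_\ell,b_\ell\in\sym_n$, the monomial takes the value $(\prod a_\ell)\otimes(\prod b_\ell)$, the two products being taken in the two orders. Extend this multilinearly to values in $\cE$, and substitute $G_i$ for each letter labeled $i$. This defines a random matrix for every $n$.

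A \textbf{polynomial} is a linear combination of monomials with coefficients independent of $n$. Multiplication concatenates the orders, $\Gamma$ reverses the second one, and transposition reverses both. So polynomials are closed under these operations. A polynomial is \textbf{symmetric} if its values lie in $\sym_N$.

Let $\cW_2$ be the quadratic Wasserstein distance. A sequence $W=(W_n)$ of random matrices in $(\sym_N,|\cdot|)$ is \textbf{approximable} if
\[
\inf_Q\,\limsup_n\cW_2(\text{law of }W_n,\ \text{law of }Q)=0,
\]
where $Q$ runs over symmetric polynomials.

We recall two facts on functional calculus; see \cite{Bha97}. For $h:\RR\to\RR$ let $h^{[1]}(w,w')=(h(w)-h(w'))/(w-w')$, with the value $h'(w)$ on the diagonal. For a symmetric function $F$ on $\RR^2$ and $W\in\sym_N$, put $F_W=F(L_W,R_W)$, where $L_W$ and $R_W$ are left and right multiplication by $W$. The operator $F_W$ preserves $\sym_N$. First, if $h$ is $C^1$, then so is $W\mapsto h(W)$, with derivative $h^{[1]}_W$. Second, if $h$ is Lipschitz, then
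\begin{equation}\label{eq:lip}
|h(W)-h(W')|\leq\Lip(h)\,|W-W'| .
\end{equation}
We write $\tr_\sym$ for the normalized trace of operators on $\sym_N$.

\begin{lemma}\label{lem:free}
Let $W$ be approximable. Then its mean eigenvalue distribution converges in $\cW_2$ to a measure $\mu$, called its \textbf{limit law}. Let $k\geq0$ and let $F^0,\dots,F^k$ be bounded symmetric Lipschitz functions on $\RR^2$, with $\iint F^j\dd\mu\dd\mu=0$ for $j\geq1$. Then
\[
\EE\tr_\sym F^0_W\to\iint F^0\dd\mu\dd\mu,\qquad
\EE\tr_\sym\big(F^0_W\Gamma F^1_W\Gamma\cdots F^k_W\Gamma\big)\to0 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Wick expansion.}
The matrix $g_\cE$ has the same covariance as $a\otimes b$, where $a,b$ are independent copies of the GOE matrix $g_{\sym_n}$. By Wick's formula, the expectation of a multilinear expression in letters is a sum over the pairings of letters that respect labels. The term of a pairing is the expectation obtained by giving the two letters of each pair a common value $a\otimes b$, independently for different pairs.

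By Voiculescu's theorem \cite[\S5.4]{AGZ10}, the normalized trace of a word in independent GOE matrices converges, in every $L^p$, to the corresponding moment of free semicircular variables. Suppose each matrix occurs at most twice in the word. Then the limit is $1$ if each matrix in the word occurs twice and these pairs do not cross. Otherwise the limit is $0$.

In particular, for a monomial with $l$ letters, $\EE\tau$ converges to a number of noncrossing pairings, which is at most $2^l$. So the mean eigenvalue distribution of a symmetric polynomial $Q$ converges, with all moments, to a compactly supported measure $\mu_Q$.

\medskip\noindent\textbf{Step 2: two free algebras.}
Identify $M_n(\RR)\otimes M_n(\RR)$ with $(\RR^n)^{\otimes4}$, where factors $1,2$ are the row indices and $3,4$ the column indices. Then $\Gamma$ is the permutation $(24)$ of the factors, and the transposition $\mathsf t$ is $(13)(24)$. Write $M^{ij}$ for a monomial $M$ acting on factors $i,j$, and call $ij$ its \textbf{position}. For symmetric $Q$,
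\[
L_Q=Q^{12},\qquad R_Q=Q^{34},\qquad\Gamma L_Q\Gamma=Q^{14},\qquad\Gamma R_Q\Gamma=Q^{32}.
\]
Positions $12$ and $34$ are called even, and positions $14$ and $32$ odd.

Consider a product $M_1\cdots M_l$ of monomials in these positions, followed by a permutation in $\{1,\Gamma,\mathsf t,\Gamma\mathsf t\}$. In each term of the Wick expansion, its trace is a product of traces of $n\times n$ words, one for each cycle of the permutation. So the expected trace is $O(n^3)$ unless the permutation is trivial. In the trivial case, Step 1 shows that
\[
\varphi(M_1\cdots M_l):=\lim_nn^{-4}\,\EE\Tr(M_1\cdots M_l)
\]
is the number of \textbf{admissible} pairings. These are the pairings that join only letters with the same label and position, and that are noncrossing in the word of each of the four factors. Extend $\varphi$ linearly to formal products.

\medskip\noindent\textbf{Claim.} The algebras generated by the even and by the odd monomials are free with respect to $\varphi$.

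\medskip\noindent\textit{Proof of Claim.}
Given an admissible pairing, place $1,\dots,l$ on a circle, and draw the chord $ij$ whenever a letter of $M_i$ is paired with a letter of $M_j$. The connected components of the drawing form a noncrossing partition of $\{1,\dots,l\}$. Conversely, take a noncrossing partition and, for each block, an admissible pairing of the corresponding subproduct with a connected drawing. The union of these pairings is admissible, because the letters of a monomial are consecutive in each word where they occur. Hence
\[
\varphi(M_1\cdots M_l)=\sum_{\pi\text{ noncrossing}}\ \prod_{\beta\in\pi}\mathsf k(M_i\colon i\in\beta),
\]
where $\mathsf k$ counts admissible pairings with a connected drawing. So the numbers $\mathsf k$ are the free cumulants of $\varphi$.

Chords with a common endpoint have the same position. An even and an odd position always share a factor, so an even and an odd chord cannot cross. Thus a connected drawing involves monomials of one parity only. Mixed free cumulants therefore vanish, which is equivalent to freeness \cite[Lecture 11]{NS06}.\hfill$\Box$

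\medskip\noindent\textbf{Step 3: polynomials.}
Let $W=Q$ be a symmetric polynomial. Positions $12$ and $34$ share no factor, so $\varphi(L_Q^iR_Q^j)$ is the product of the $i$-th and $j$-th moments of $\mu_Q$. The same holds for positions $14$ and $32$. In particular, the mean joint spectral distribution of $(L_Q,R_Q)$ converges to $\mu_Q\otimes\mu_Q$ with all moments.

Assume first that the $F^j$ are polynomial functions instead of bounded ones. For an operator $O$ on $M_N(\RR)$ that commutes with $\mathsf t$,
\[
\tr_\sym O=\frac{\Tr O+\Tr O\mathsf t}{N(N+1)} .
\]
Move every $\Gamma$ to the right. By Step 2, the terms with $\mathsf t$ are negligible. This gives the first limit, and also the second limit when $k+1$ is odd. When $k+1$ is even, the second limit is $\varphi$ of an alternating product of even and odd elements, all centered except possibly the first. Write the first as a constant plus a centered element. Both resulting terms vanish by the Claim.

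Now let the $F^j$ be as in the lemma. Choose symmetric polynomial functions $\widetilde F^j$ within $\delta$ of $F^j$ on the support of $\mu_Q\otimes\mu_Q$, centered for $j\geq1$. Then
\[
\limsup_n\EE\tr_\sym|F_Q^j-\widetilde F_Q^j|^{k+1}\leq2\delta^{k+1}.
\]
Replace the factors one at a time, use H\"older's inequality for $\EE\tr_\sym$, and let $\delta\to0$.

\medskip\noindent\textbf{Step 4: the general case.}
Let $Q$ run through a sequence of symmetric polynomials approximating $W$. By the Hoffman--Wielandt inequality, the $\mu_Q$ form a Cauchy sequence for $\cW_2$, and their limit $\mu$ is the limit law of $W$.

Couple $W$ and $Q$ optimally. Diagonalizing $R_W$ splits $F(L_W,R_W)-F(L_Q,R_W)$ into blocks $F(W,w)-F(Q,w)$, to which \eqref{eq:lip} applies. The second variable is treated in the same way. Hence
\[
\big(\tr_\sym(F_W-F_Q)^2\big)^{1/2}\leq C\Lip(F)\,|W-Q| .
\]
Also $\iint F^j\dd\mu_Q\dd\mu_Q\to\iint F^j\dd\mu\dd\mu$. All factors are bounded in operator norm, so the lemma follows from Step 3 after recentering $F^1,\dots,F^k$ with respect to $\mu_Q$.
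\end{proof}

\subsection{Balanced pairs}
Let $V\in\cV\cup\{V^\circ\}$ and $s>0$. We call $(s,\mu)$ a \textbf{balanced pair} for $V$ if
\begin{gather}
\int y_sh\dd\mu=2\iint h^{[1]}\dd\mu\dd\mu\qquad\text{for all $h\in C^2$ with $h',h''$ bounded},\label{eq:SD}\\
\iint s\,y_s^{[1]}\dd\mu\dd\mu=\frac12 .\label{eq:bal}
\end{gather}
The first condition is the Schwinger--Dyson equation of the potential $V_s$. It forces $\mu$ to have no atoms, as one sees by taking $h(w)=\delta\arctan((w-w_0)/\delta)$ and letting $\delta\to0$. So the diagonal plays no role in \eqref{eq:bal}.

\begin{lemma}\label{lem:bal}
Let $(s,\mu)$ be a balanced pair for $V$, and let $\nu$ be the image of $\mu$ under $x_s$. Then
\[
\en(V_s)=\int V_s\dd\mu-2\Sigma(\mu)\in\RR,\qquad J(V)=\en(V_s)+\tfrac12\log s,
\]
and $J(U)\leq J(V)+\int(U-V)\dd\nu$ for every $U\in\cV$.
\end{lemma}

\begin{proof}
The first assertion is an instance of displacement convexity \cite{McC97}. Since $\mu$ has no atoms, any measure $\mu'$ is the image of $\mu$ under a nondecreasing $h\in L^2(\mu)$. Apply \eqref{eq:SD} to mollified truncations of $h$. Fatou's lemma gives $2\iint h^{[1]}\dd\mu\dd\mu\leq\int y_sh\dd\mu$. Also $\int y_s(w)w\dd\mu=2$. From $\log h^{[1]}\leq h^{[1]}-1$ and the convexity of $V_s$ we get
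\[
2\Sigma(\mu')\leq2\Sigma(\mu)+\int y_s(w)(h(w)-w)\dd\mu\leq2\Sigma(\mu)+\int V_s\dd\mu'-\int V_s\dd\mu .
\]
So $\Sigma(\mu)$ is finite and $\mu$ is a minimizer.

Next let $U\in\cV\cup\{V\}$ and $\rho>0$. Put $h=x_s+\rho sy_s$, and let $\mu'$ be the image of $\mu$ under $h$. By \eqref{eq:moreau},
\[
U_{\rho^2s}\circ h\leq U\circ x_s+\tfrac s2y_s^2=V_s+(U-V)\circ x_s .
\]
With $\alpha=sy_s^{[1]}\in[0,1]$ we have
\begin{equation}\label{eq:amgm}
h^{[1]}=1-\alpha+\rho\alpha\geq\rho^\alpha .
\end{equation}
Hence $\Sigma(\mu')\geq\Sigma(\mu)+\frac12\log\rho$ by \eqref{eq:bal}. Testing $\en(U_{\rho^2s})$ with $\mu'$ gives
\[
\en(U_{\rho^2s})+\tfrac12\log(\rho^2s)\leq\en(V_s)+\tfrac12\log s+\int(U-V)\dd\nu .
\]
Take the supremum over $\rho$, first for $U=V$ and then for general $U$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:smooth}}\label{ssec:smooth}
Let $V\in\cV$, with $0<c_1\leq V''\leq c_2$. The infimum defining $\Psi=\Psi_V$ is attained at a unique $X=X(A)$. It is characterized by
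\[
PX=A,\qquad Y:=V'(X)\in\cE .
\]
By the implicit function theorem, $X$ is a $C^1$ function of $A$, and $\nabla\Psi=Y$. The Hessian of $\Psi$ is a Schur complement of the Hessian of $\tau V$, so it lies between $c_1$ and $c_2$. Thus $Y$ and $X=(V')^{-1}(Y)$ are Lipschitz in $A$, uniformly in $n$.

For $s>0$ put $W=X+sY$, so that $X=x_s(W)$ and $Y=y_s(W)$. The function $\psi_s=x_s-sy_s$ has derivative $\frac{1-sV''}{1+sV''}\circ x_s$. Hence $\Lip(\psi_s)<1$ and $\psi_s''$ is bounded. Since $\Gamma Y=Y$,
\begin{equation}\label{eq:fixed}
W+\Gamma\psi_s(W)=2A .
\end{equation}

From now on $A$ is random, with density proportional to $e^{-d\Psi}$. The minimum of $\Psi$ is at $A_0=x_0I_N$, where $x_0$ minimizes $V$. Integration by parts gives
\begin{equation}\label{eq:moment}
c_1\EE|A-A_0|^2\leq\EE\langle\nabla\Psi(A),A-A_0\rangle=1 .
\end{equation}
The use of Langevin dynamics to approximate convex matrix models by polynomials in Gaussian matrices, as in the next lemma, goes back to \cite{GS09}; see also \cite{Jek20}.

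\begin{lemma}\label{lem:approx}
The matrices $X(A)$ and $W(A)$ are approximable, for each $s>0$.
\end{lemma}

\begin{proof}
Let $\cC$ be the closure of the symmetric polynomials, among sequences of random symmetric matrices, in the seminorm $\limsup_n(\EE|\cdot|^2)^{1/2}$. It is a vector space stable under $\Gamma$.

It is also stable under Lipschitz functions $h$. Indeed, by \eqref{eq:lip} it suffices to show $h(Q)\in\cC$ for symmetric polynomials $Q$. This holds because $\EE|h(Q)-q(Q)|^2\to\int(h-q)^2\dd\mu_Q$ for polynomial functions $q$, and $\mu_Q$ has compact support.

By \eqref{eq:fixed}, $W(A')$ is the fixed point of $W\mapsto2A'-\Gamma\psi_s(W)$, a contraction whose constant does not depend on $n$. So if $A'\in\cC$ has values in $\cE$, then $W(A')$, $X(A')$ and $Y(A')$ lie in $\cC$. For fixed $0<\delta\leq2/(c_1+c_2)$, it follows that all the iterates
\[
A_{j+1}=A_j-\delta Y(A_j)+\sqrt{2\delta}\,G_{j+1}
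\]
lie in $\cC$. They form the Langevin algorithm with step $\delta/d$ for the potential $d\Psi$ on the $d$-dimensional space $\cE$. The Hessian of this potential lies between $dc_1$ and $dc_2$. In this situation \cite[Theorem 1]{DK19} states that
\[
\cW_2(\text{law of }A_j,\ \text{law of }A)\leq(1-c_1\delta)^j\big(\EE|A-A_0|^2\big)^{1/2}+1.65\,\frac{c_2}{c_1}\sqrt\delta .
\]
By \eqref{eq:moment}, the right side can be made arbitrarily small with $\delta$ and $j$ independent of $n$. Since $X$ and $W$ are uniformly Lipschitz in $A$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:SD}
The potential $V$ has a balanced pair $(s,\mu)$ such that the image of $\mu$ under $x_s$ is the limit law $\nu$ of $X(A)$.
\end{lemma}

\begin{proof}
For any $s$, the limit law $\mu$ of $W$ is the image of $\nu$ under $x\mapsto x+sV'(x)$. With $\beta=(V')^{[1]}\in[c_1,c_2]$, the left side of \eqref{eq:bal} equals $\iint\frac{s\beta}{1+s\beta}\dd\nu\dd\nu$. This increases continuously from $0$ to $1$ with $s$. Fix $s$ so that \eqref{eq:bal} holds. As $\psi_s(w)=w-2sy_s(w)$, this says
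\begin{equation}\label{eq:centered}
\iint\psi_s^{[1]}\dd\mu\dd\mu=0 .
\end{equation}

Let $h$ be as in \eqref{eq:SD}, and put $\mathsf b=(\psi_s^{[1]})_W$ and $\mathsf h=h^{[1]}_W$. Both divided differences are bounded and Lipschitz. By \eqref{eq:fixed}, the derivative of $A\mapsto W$ is $2(1+\Gamma\mathsf b)^{-1}|_\cE$. Integrate the divergence of the vector field $A\mapsto Ph(W)$ by parts. Since $2P=1+\Gamma$ and $Y\in\cE$, we obtain
\begin{align*}
\EE\tau\big(y_s(W)h(W)\big)&=\frac{\dim\sym_N}d\,\EE\tr_\sym\big(\mathsf h(1+\Gamma\mathsf b)^{-1}(1+\Gamma)\big)\\
&=\frac{\dim\sym_N}d\sum_{k\geq0}(-1)^k\,\EE\tr_\sym\big(\mathsf h(\Gamma\mathsf b)^k+\mathsf h(\Gamma\mathsf b)^k\Gamma\big).
\end{align*}
The series converges uniformly in $n$, because $\|\mathsf b\|_\op\leq\Lip(\psi_s)<1$. For $k\geq1$, the trace of $\mathsf h(\Gamma\mathsf b)^k$ equals that of $(\mathsf{bh})(\Gamma\mathsf b)^{k-1}\Gamma$. By Lemma \ref{lem:free} and \eqref{eq:centered}, every term except $\EE\tr_\sym\mathsf h$ tends to zero. So the right side tends to $2\iint h^{[1]}\dd\mu\dd\mu$. The left side tends to $\int y_sh\dd\mu$, since $y_sh$ is continuous with at most quadratic growth.
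\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Consider first $V(x)=x^2/2$. Then $\Psi_V(A)=|A|^2/2$ and $Z_n(V)\to e^{-1/2}$. We have $V_1(w)=w^2/4$, and $s=1$ forms a balanced pair with the semicircle law $\mu$ on $[-4,4]$. Since $\int V_1\dd\mu=1$ and $\Sigma(\mu)=\log2-\frac14$, Lemma \ref{lem:bal} gives $J(V)=\frac32-2\log2$. So the proposition holds for this potential.

For general $V$ put $\Delta(x)=V(x)-x^2/2$ and $V^{(t)}(x)=x^2/2+t\Delta(x)$, where $0\leq t\leq1$. These potentials lie in $\cV$. Let $X_t$ be the random matrix $X(A)$ for $V^{(t)}$, and $\nu_t$ its limit law. By the envelope theorem and Lemma \ref{lem:approx},
\[
-\frac{\rm d}{{\rm d}t}\log Z_n(V^{(t)})=\EE\tau\Delta(X_t)\longrightarrow\chi(t):=\int\Delta\dd\nu_t .
\]
By \eqref{eq:moment}, these quantities are bounded uniformly in $n$ and $t$. On the other hand, Lemmas \ref{lem:bal} and \ref{lem:SD} give
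\[
J(V^{(t')})\leq J(V^{(t)})+(t'-t)\chi(t)\qquad\text{for all }t,t'\in[0,1].
\]
Hence $t\mapsto J(V^{(t)})$ is Lipschitz, with derivative $\chi$ almost everywhere. By dominated convergence, $\log Z_n(V^{(0)})-\log Z_n(V)\to J(V)-J(V^{(0)})$.
\end{proof}

\subsection{Computation of the constant}\label{ssec:comp}

\begin{proof}[Proof of Proposition \ref{prop:wall}]
For the potential $V^\circ$,
\[
x_s(w)=(w-s)_+,\qquad y_s(w)=1-\frac{(s-w)_+}s,\qquad V_s^\circ(w)=w-\frac s2+\frac{(s-w)_+^2}{2s}.
\]
Take any $\vartheta\in(0,\pi)$, with the parameters \eqref{eq:par}. Expand
\[
g(\phi):=(\cos\phi-\cos\vartheta)_+=\frac u\pi+\sum_{k\geq1}g_k\cos k\phi,\qquad
g_1=\frac v\pi,\quad g_2=\frac{2\sin^3\vartheta}{3\pi},\quad g_k=O(k^{-2}).
\]
For $w=c-r\cos\phi$ we have $(s-w)_+=rg(\phi)$, so $y_s(w)=-\frac rs\sum_{k\geq1}g_k\cos k\phi$. The conjugate function
\[
\widetilde g(\phi)=\sum_{k\geq1}g_k\sin k\phi=\frac{\sin\phi}\pi\int_0^\pi\frac{g(\phi)-g(\phi')}{\cos\phi-\cos\phi'}\dd\phi'
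\]
is positive on $(0,\pi)$. Let $\mu$ be the image of $\frac2v\widetilde g(\phi)\sin\phi\dd\phi$ on $[0,\pi]$ under $\phi\mapsto w$. Its mass is $\pi g_1/v=1$, and its mean is
\begin{equation}\label{eq:mean}
\int w\dd\mu=c-\frac{\pi rg_2}{2v}=c-\frac{r\sin^3\vartheta}{3v}.
\end{equation}

The classical integral $\mathrm{p.v.}\int_0^\pi\frac{\sin k\phi'\sin\phi'}{\cos\phi'-\cos\phi}\dd\phi'=-\pi\cos k\phi$ and the identity $8\pi/(vr)=r/s$ give
\begin{equation}\label{eq:EL}
4\,\mathrm{p.v.}\!\int\frac{\dd\mu(w')}{w-w'}=y_s(w)\qquad\text{for }|w-c|<r .
\end{equation}
By antisymmetry of the Hilbert transform, \eqref{eq:SD} holds for every Lipschitz $h$. Take $h=1$, $h=x_s$ and $h=y_s$, and use $x_sy_s=x_s$. With $\bar\alpha=\iint sy_s^{[1]}\dd\mu\dd\mu$ we find
\begin{equation}\label{eq:three}
\int y_s\dd\mu=0,\qquad\int w\dd\mu=\int x_s\dd\mu=2(1-\bar\alpha),\qquad s\int y_s^2\dd\mu=2\bar\alpha .
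\end{equation}
So $(s,\mu)$ is balanced exactly when \eqref{eq:theta} holds. The right side of \eqref{eq:mean} tends to $2$ as $\vartheta\to0$ and to $0$ as $\vartheta\to\pi$. Hence a solution exists. Fix one.

Lemma \ref{lem:bal} now gives the first formula for $J(V^\circ)$ and the last assertion, with $\nu^\circ$ the image of $\mu$ under $x_s$. For $\rho\neq1$, inequality \eqref{eq:amgm} is strict when $w<s<w'$, and such pairs have positive measure. So $s$ is the only maximizer in the definition of $J(V^\circ)$. Since
\[
\frac{{\rm d}\log s}{{\rm d}\vartheta}=\frac{2\sin\vartheta\,(\vartheta^2-\sin^2\vartheta)}{uv}>0,
\]
the solution $\vartheta$ is unique.

It remains to evaluate $\en(V_s^\circ)$. By \eqref{eq:moreau} and \eqref{eq:three}, $\int V_s^\circ\dd\mu=\frac32$. By \eqref{eq:EL}, the function $V^\circ_s(w)-4\int\log|w-w'|\dd\mu(w')$ is constant on $[c-r,c+r]$. Average it against $\mu$, and against the arcsine law of this interval, whose logarithmic potential there is $\log(r/2)$. Using $\int_0^\pi g^2\dd\phi=\frac v2-u\cos\vartheta$ and $r^2/(2\pi s)=4/v$, we get
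\[
\frac32-4\Sigma(\mu)=c-\frac s2+\frac4v\Big(\frac v2-u\cos\vartheta\Big)-4\log\frac r2=2+\frac c2-4\log\frac r2 .
\]
Therefore $\en(V_s^\circ)=\frac32-2\Sigma(\mu)=\frac{7+c}4-2\log\frac r2$.
\end{proof}

\section{Consequences for positive maps}\label{sec:positive}

A cross-positive map is \textbf{exotic} \cite{KOST} if, on $\sym_n$, it is not the sum of a positive map and a map $X\mapsto MX+XM^T$. By \cite[\S2]{KSZ}, the maps that are not exotic correspond to $\Glob$. Theorem \ref{thm:pos} and \eqref{eq:lower} show that exotic maps do not affect the volume radius to first order.

\begin{corollary}
$\big(\Vol\Glob/\Vol\Pos\big)^{1/D}\to1$ as $n\to\infty$.
\end{corollary}

Our proofs also apply to the sections studied in \cite{KMSZ19}, which represent positive and completely positive maps $\sym_n\to\sym_n$. Let $\Pos_\Omega$ and $\Sos_\Omega$ be defined like $\Pos$ and $\Sos$, but in the space of all biquadratic forms of mean zero in $L^2(\Omega,\omega)$.

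\begin{corollary}
We have $\vrad\Pos_\Omega\sim1/(E_0\sqrt{2n})$ and $\vrad\Sos_\Omega\sim\kappa/n$. Hence the probability that a positive map $\sym_n\to\sym_n$ is completely positive is
\[
\frac{\Vol\Sos_\Omega}{\Vol\Pos_\Omega}=\Big(\frac{\gamma+o(1)}{\sqrt n}\Big)^{d-1}.
\]
\end{corollary}

\begin{proof}
Replace $T$ by $\Omega$, $D$ by $d-1$, $\cF$ by $\cH$, $\hat t$ by $t$, and the group $O(n)$ by $O(n)\times O(n)$. For $a,a'\in\sym_n$, the mean of $(x^Tax)(x^Ta'x)$ over the sphere is $(2\Tr(aa')+\Tr a\Tr a')/(n(n+2))$. Hence $\|\iota A\|=\frac n{n+2}|A|$ on $\cH$, and $\iota\cH\perp\iota(\cE\ominus\cH)$. This takes the place of Lemma \ref{lem:iota}. Lemma \ref{lem:balls} holds with the same proof, no division being needed. In Section \ref{sec:pos} we now have $\Lambda=\iota$ on $\cH$. In Claim 1 of the proof of Theorem \ref{thm:sos} we have $S=\frac2n\iota P\cD$, because $\int f_X\dd\omega=\tau X$. Nothing else changes.
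\end{proof}

\end{document}
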